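# THE TOTAL NUMBER OF EVOLUTIONARILY STABLE STRATEGIES OF A HEAVY-TAILED RANDOM GAME

Claude

*Autonomous unpublished manuscript*

Let the entries of an $n\times n$ game matrix be independent with a continuous distribution $F$. Hart, Rinott and Weiss proved that, for a class of heavy-tailed $F$, the number of evolutionarily stable strategies (ESS) with support of size 2 is asymptotically Poisson with mean $1/2$. They conjectured that the total number of ESS is asymptotically Poisson with mean $11/6$. We determine exactly which distributions give the limit $1/2$. For all of these we find the joint limit law for supports of bounded size. Under a mild further tail condition, satisfied for instance by all nonnegative payoffs and by Cauchy payoffs, we show that the total number of ESS is asymptotically Poisson with mean $3/2+q_n/3$, where $q_n$ is the probability that the square roots of three column maxima are the sides of a triangle. The conjecture is thus true for lognormal and Weibull payoffs, and false for Pareto and Cauchy payoffs.

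**1. Introduction.** An *evolutionarily stable strategy* (Maynard Smith and Price [7]) is a symmetric equilibrium that no small group of mutants can displace. A finite game may have none. How likely is it that a large game, with independent $F$-distributed payoffs, has one?

Hart, Rinott and Weiss [5] answered this for light tails, where the probability tends to 1. For their class $\mathcal{SE}$ of heavy tails, they showed that the number of ESS with support of size at most 2 tends to $\mathrm{Poisson}(3/2)$, and left larger supports open. They conjectured ([5], Section 6(c)) that supports of size 3 contribute $\mathrm{Poisson}(1/3)$ and larger supports contribute nothing, so that an ESS exists with limiting probability $1-e^{-11/6}$.

It turns out that the answer varies within $\mathcal{SE}$. Two cases illustrate our result:

- For lognormal payoffs, and for Weibull payoffs with parameter less than 1, the probability that an ESS exists converges to $1-e^{-11/6}\simeq 84\%$.
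- For Cauchy payoffs it converges to $1-\exp\left(-\frac32-\frac{8\pi}{81\sqrt3}\right)\simeq 81\%$.

The closest earlier work is that of Navon [9]. For symmetric distributions of subexponential type, he showed that the expected number of ESS with support of a *fixed* size $d\ge4$ tends to 0, and that the expected number of facets of the associated random polytope tends to $2^d$. We recover this vanishing without symmetry. Pei and Takahashi [10] described Nash equilibria under sufficiently fat tails by cycles of best replies, a picture that also underlies our Section 3. For uniform and normal payoffs, Kontogiannis and Spirakis [6] showed that almost all ESS have supports of size $o(n)$.

The main difficulty is to exclude supports that grow with $n$, since a column maximum no longer dominates the sum of a long row. One ingredient is a deterministic fact: at most $C^d$ of the $d!$ orderings of the rows of a matrix can be stable. This also shows that, for *every* continuous $F$, all ESS have supports of size $O(n^{1/3})$ with probability tending to 1.

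Section 2 contains the model and the main results, Theorems 1–3. Supports of a fixed size are treated in Section 3, and large supports in Section 4. Section 5 discusses what remains open.

## 2. Preliminaries.

2.1. *ESS and facets.* Throughout, $F$ is continuous, $G=1-F$, and $X,Y,X_1,X_2,\dots$ are independent and $F$-distributed. We write $x_\pm=\max\{\pm x,0\}$. Adding a constant to all payoffs changes no ESS, so we normalize $F(0)=1/2$.

Let $R$ be the $n\times n$ payoff matrix. A mixed strategy $p$ is an ESS if, for every $q\ne p$, either $q^\top Rp<p^\top Rp$, or equality holds and $q^\top Rq<p^\top Rq$. Let $S_d$ be the number of ESS with support of size $d$, and put $S=\sum_d S_d$ and $\mu_n=\mathbf E(S_2)$.

Call a square matrix $M$ *stable* if $x^\top Mx<0$ for all $x\neq0$ with $\sum_i x_i=0$. A *cap* is a set $H=\{z\in\mathbb R^d:p\cdot z\ge v\}$ with all $p_j>0$. Among $n$ points of $\mathbb R^d$, a set of $d$ points is a *positive facet* if they lie on the boundary of a cap that contains no other point.

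Ties have probability zero, so the standard criterion (Haigh [2, 3]) reads as follows, almost surely. A set $I$ of size $d$ supports a symmetric equilibrium if and only if, when only the columns in $I$ are kept, the rows in $I$ form a positive facet. This equilibrium is unique, and it is an ESS if and only if the principal submatrix $R_I$ is stable.

2.2. *Main results.* Let $\mathcal{SE}^*$ be the class of distributions with $G>0$ everywhere such that, as $t\to\infty$,

[SE1] $\ \mathbf P(X_++Y_+>t)\sim2G(t)$ (*subexponentiality*), and

[SE2\*] $\ \sup_{x\ge t}\mathbf P(x<X\le x+x/t)=o(G(t))$.

This class contains $\mathcal{SE}$ (Lemma 4), and it is the exact range of the limit $1/2$.

THEOREM 1. *$\mu_n\to1/2$ if and only if $F\in\mathcal{SE}^*$.*

Let $m_1,m_2,\dots$ be the maxima of the columns of $R$. Let $q_n$ be the probability that $m_1,m_2,m_3$ are positive and that their square roots satisfy the strict triangle inequalities. Below, $\mathcal L$ denotes the law and $\|\cdot\|$ the variation norm.

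THEOREM 2. *If $F\in\mathcal{SE}^*$, then, as $n\to\infty$:*

(i) *$\mathbf E(S_2)\to1/2$, $\ \mathbf E(S_3)-q_n/3\to0$, and $\mathbf E(S_d)\to0$ for every fixed $d\ge4$;*

(ii) *$\|\mathcal L(S_1,S_2,S_3)-\mathrm{Poisson}(1)\otimes\mathrm{Poisson}(1/2)\otimes\mathrm{Poisson}(q_n/3)\|\to0$;*

(iii) *$q_n\to1$ if and only if $G(4t)=o(G(t))$; and*

(iv) *if $G$ is regularly varying with index $-\alpha<0$, then $q_n$ converges to*
$$q(\alpha)=3\int_0^1\Big[1+\big(w^{-1/(2\alpha)}+(1-w)^{-1/(2\alpha)}\big)^{-2\alpha}\Big]^{-2}dw-2<1 .$$
*In particular, $q(1)=8\pi/(27\sqrt3)$.*

Let $V$ have the law of $X$ given $X>0$, and let $W$ have the law of $-X$ given $X<0$. Write $V_{[b]}$ and $W_{[b]}$ for sums of $b$ independent copies, independent of $X$, and put
$$K_b:=\sup_{t\in\mathbb R}\frac{\mathbf P(X+V_{[b]}\ge t)}{\mathbf P(X-W_{[b]}\ge t)} .$$
The sequence $K_b\geq 1$ is nondecreasing, and [SE1] alone gives $\log K_b=o(b)$ (Lemma 5). For large supports we need *either one* of the following:

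[T1] $\ \mathbf E(X_-^{\,a})<\infty$ for some $a>2$.

[T2] $\ \sum_b b^{-2}\log K_b<\infty$.

Condition [T1] does not restrict the right tail. It covers every distribution that is bounded below, as well as the symmetrized lognormal and Weibull distributions. Condition [T2] covers the Cauchy, stable and symmetrized Pareto distributions, by Lemma 5(ii).

THEOREM 3. *If $F\in\mathcal{SE}^*$ satisfies* [T1] *or* [T2], *then, as $n\to\infty$:*

(i) $\mathbf E\big(\sum_{d\ge4}S_d\big)\to0$;

(ii) *$\|\mathcal L(S)-\mathrm{Poisson}(3/2+q_n/3)\|\to0$; and*

(iii) $\mathbf P(\text{there is an ESS})=1-e^{-3/2-q_n/3}+o(1)$.

For these distributions, therefore, the conjectured limit $1-e^{-11/6}$ is correct exactly when $G(4t)=o(G(t))$.

2.3. *Subexponential estimates.* We use the following standard consequences of [SE1] (see [1], Chapters 2 and 3). For fixed $y$ and $k$, as $t\to\infty$,
$$G(t+y)\sim G(t),\qquad \mathbf P\Big(\sum_{j\le k}(X_j)_+>t\Big)\sim kG(t).\tag{1}$$
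For every $\varepsilon>0$ there is $C$ such that, for all real $t$, all $y\ge0$ and all $k\geq1$,
$$G(t)\le Ce^{\varepsilon y}G(t+y),\qquad \mathbf P(V_{[k]}\ge t)\le Ce^{\varepsilon k}G(t).\tag{2}$$
The second inequality is Kesten's bound. Also, $-\log G(t)=o(t)$, and [SE1] is invariant under translations.

By covering with finitely many intervals, [SE2\*] remains true with $x+Lx/t$ in place of $x+x/t$, for every fixed $L$. Hence it too is invariant under translations.

LEMMA 4. $\mathcal{SE}\subset\mathcal{SE}^*$.

PROOF. The class $\mathcal{SE}$ of [5] is defined by [SE1] and the following condition: for every $\varepsilon>0$, we have $G(cx)>(1-\varepsilon)G(x)^c$ for all large $x$ and all $c>1$ close enough to 1. Put $g=-\log G$ and $c=1+1/t$. For $x\ge t$ and $t$ large,
$$G(x)-G(cx)\le G(x)\big(\varepsilon+g(x)/t\big)\le G(t)\big(\varepsilon+g(t)/t\big),$$
because $ze^{-z}$ decreases for $z\ge1$. Now use $g(t)=o(t)$. $\square$

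LEMMA 5. *Let $F$ satisfy* [SE1]. *Then:*

(i) *$\log K_b=o(b)$; and*

(ii) [T2] *holds if $G(t)=O(G(2t))$ and $\mathbf E\log\log(e+X_-)<\infty$.*

PROOF. For every $T>0$,
$$K_b\le \mathbf P(W\le T)^{-b}\,\sup_t\frac{\mathbf P(V_{[b+1]}\ge t)}{G(t+bT)}.$$
For (i), apply (2), first choosing $T$ large and then $\varepsilon$ small.

Under the assumptions of (ii), there is $C$ such that $G(t)\le C(1+y)^CG(t+y)$ for all real $t$ and $y\ge0$. Also, $\mathbf P(V_{[b+1]}\ge t)\le2(b+1)G(t/(b+1))\le Cb^CG(t)$. Taking $T=e^{\sqrt b}$ gives
$$\log K_b=O\big(\sqrt b+b\,\mathbf P(W>e^{\sqrt b})\big).$$
The moment assumption makes $\sum_b b^{-1}\mathbf P(W>e^{\sqrt b})$ finite. $\square$

2.4. *First moment.* Fix $d$, and let $\nu$ be the law of $(X_1,\dots,X_d)$. Let $Z_1,Z_2,\dots$ be independent with law $\nu$, and let $M$ be the matrix with rows $Z_1,\dots,Z_d$. Let $\mathcal P$ be the event that these $d$ rows lie on the boundary of a cap, and on $\mathcal P$ let $U$ be the $\nu$-measure of that cap. Almost surely $U<1$. As in [5],
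$$\mathbf E(S_d)=\binom nd\mathbf E\big[(1-U)^{n-d};\ \mathcal P,\ M\text{ stable}\big].\tag{3}$$
Omitting stability in (3) gives the expected number of positive facets of $Z_1,\dots,Z_n$.

LEMMA 6. *Let $\mathcal A\subset\mathcal P$. If $\mathbf P(\mathcal A,\,U<u)\le\beta u^d$ for all $u\in(0,1)$, then $\mathbf E[(1-U)^k;\mathcal A]\le\beta/\binom{k+d}d$ for all $k\ge0$.*

PROOF. For $k\ge1$, the expectation equals $\int_0^1k(1-u)^{k-1}\mathbf P(\mathcal A,U<u)\,du$; evaluate the beta integral. For $k=0$, let $u\to1$. $\square$

Now assume [SE1]. If a cap is normalized by $\max_jp_j=1$, then
$$\nu(H)\ge\mathbf P(X-W_{[d]}\ge v).\tag{4}$$
Moreover, since $X$ is positive with probability $1/2$,
$$\mathbf P(V_{[k+1]}\ge t)\le2K_k\,\mathbf P(X-W_{[k]}\ge t).\tag{5}$$
For $u\in(0,1)$, choose $t_u$ with $\mathbf P(X-W_{[d]}\ge t_u)=u$, and put
$$\Omega_u:=\Big\{z:\sum_j(z_j)_+\ge t_u\Big\}.$$
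By (4), a normalized cap of measure less than $u$ has $v>t_u$, and so lies in $\Omega_u$. By (5),
$$\mathbf P(Z_1\in\Omega_u\mid\text{the signs of its coordinates})\le2K_du.\tag{6}$$
In particular, $\mathbf P(\mathcal P,U<u)\le(2K_du)^d$.

## 3. Supports of a fixed size.

3.1. *The facet of the maxima.* Among $Z_1,\dots,Z_n$, call a point a *leader* if it attains the maximum of some coordinate.

PROPOSITION 7. *Let $F\in\mathcal{SE}^*$, and fix $d\ge2$. With probability tending to 1, there are $d$ distinct leaders and they form a positive facet. The expected number of other positive facets tends to 0.*

PROOF. Fix $A,T>0$, and put $u=A/n$, $t=t_u$, $L=4dT$ and $\varepsilon=dT/t$. By (1), $G(t)\sim u$ and $\nu(\Omega_u)\sim du$.

Call a point *regular* if one coordinate, its *peak*, exceeds $t+L$, and all the others lie in $[-T,T]$. Regular points lie in $\Omega_u$, and their measure is asymptotic to $du\,\mathbf P(|X|\le T)^{d-1}$. Let $\mathcal G$ be the event that all sample points in $\Omega_u$ are regular, and that any two peaks $x<x'$ in the same coordinate satisfy $x'>x(1+L/t)$. By [SE2\*], the expected number of pairs violating the last requirement is $n^2G(t)\,o(G(t))=o(1)$. Hence
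$$\limsup_n\mathbf P(\mathcal G^c)\le d^2A\,\mathbf P(|X|>T).\tag{7}$$
In what follows $n$ is large.

*Existence.* With limiting probability at least $1-de^{-A}$, all the coordinate maxima $x_1,\dots,x_d$ exceed $t$. On $\mathcal G$ they are then the peaks of $d$ distinct points. Write the hyperplane through these points as $\sum_js_jz_j/x_j=1$. Then $s+Bs=\mathbf 1$, where the absolute row sums of $B$ are at most $\varepsilon$, and so $|s_j-1|\le2\varepsilon$.

At a point outside $\Omega_u$, the left side of the equation of the hyperplane is at most $(1+2\varepsilon)t/(t+L)<1$. At a regular point that is not a leader, it is at most
$$(1+2\varepsilon)\big((1+4\varepsilon)^{-1}+\varepsilon\big)<1.$$
Thus the leaders form a positive facet.

*Uniqueness.* On $\mathcal G$, consider a positive facet whose cap has measure less than $u$, normalized by $\max p_j=1$. Its points are regular, and $v>t$. If one of them has peak $x$ in coordinate $j$, then $p_jx\ge v-dT\ge t/2$. A point with a larger peak $x'$ in that coordinate would exceed the level $v$ by at least $p_j(x'-x)-2dT>L/2-2dT=0$, which is impossible. So the facet consists of the leaders.

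It remains to bound the expectation. Facets with caps of measure less than $u$ number at most $\binom Nd$, where $N$ is the number of points in $\Omega_u$. This $N$ is binomial with mean tending to $dA$. By Cauchy–Schwarz and (7), their contribution on $\mathcal G^c$ vanishes as $n\to\infty$ and then $T\to\infty$.

By Lemma 6 with $k=\lfloor n/2\rfloor$, facets with caps of measure at least $u$ contribute at most
$$\binom nd(1-u)^{n-d-k}\frac{(2K_d)^d}{\binom{k+d}d}\longrightarrow(4K_d)^de^{-A/2}.$$
Finally, let $A\to\infty$. $\square$

3.2. *Poisson approximation.* Let $\sigma(j)$ be the row that contains $m_j$. Then $\sigma$ is a uniform random mapping, independent of the $m_j$. We will use the fact that, for every fixed $T$,
$$\sup_y\mathbf P(y<m_1\le y+T)\to0.\tag{8}$$
Indeed, $m_1\to\infty$ in probability. For large $y$, (1) bounds the probability in (8) by $\varepsilon\,nG(y+T)F(y+T)^{n-1}\le\varepsilon$.

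PROOF OF THEOREM 2. Fix $d\ge2$. Consider the $d$-sets $I$ for which exactly one of the statements "$I$ supports a symmetric equilibrium" and "$\sigma(I)=I$" is true. By Proposition 7 and the exchangeability of the rows, their expected number tends to 0. The expected number of $d$-sets with $\sigma(I)=I$ is at most 1.

Condition, then, on $\sigma$ restricting to a given permutation $\pi$ of $I$. Since $\mathbf E\,G(m_1)=1/(n+1)$, up to $o(1)$ in variation norm the entries of $R_I$ other than the maxima are $F$-distributed and independent of each other and of the maxima. For bounded $x$,
$$x^\top R_Ix=\sum_{j\in I}m_jx_jx_{\pi(j)}+O_{\mathbf P}(1).\tag{9}$$
We decide stability case by case, each time with probability tending to 1. Let $e_i$ denote the unit vectors.

If $\pi(i)=i$ for some $i$, take $x=e_i-e_k$ with $k\ne i$. The sum in (9) is at least $m_i$, so $R_I$ is unstable.

If $\pi$ has no fixed point and is not a single cycle of length at most 4, there are $i$ and $k$ such that $k$ is neither equal nor adjacent, along the cycles, to $i$ or $\pi(i)$. Take $x=e_i+e_{\pi(i)}-2e_k$. Again the sum is at least $m_i$.

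If $\pi=(1\,2\,3\,4)$, the vectors $(1,\pm1,-1,\mp1)$ give $\pm(m_1-m_2+m_3-m_4)$. By (8), the absolute value of this tends to infinity in probability, so $R_I$ is unstable.

If $\pi$ is a 2-cycle, then $R_I$ is stable.

If $\pi$ is a 3-cycle, let $a,b,c$ be the three numbers $R_{ik}+R_{ki}-R_{ii}-R_{kk}$. On $x_1+x_2+x_3=0$ the quadratic form equals $ax_1x_2+bx_2x_3+cx_3x_1$. For positive $a,b,c$, it is negative definite exactly when
$$(\sqrt b-\sqrt c)^2<a<(\sqrt b+\sqrt c)^2.$$
These are the triangle inequalities for $\sqrt a,\sqrt b,\sqrt c$, a condition symmetric in the three variables. Each variable is one of the $m_j$ plus a tight error independent of the maxima. Remove the three errors one at a time. Each removal matters only if the corresponding $m_j$ is within $O_{\mathbf P}(1)$ of one of two endpoints that are independent of it. By (8), this has probability $o(1)$.

Let $C_1$ and $C_2$ count the 1-cycles and 2-cycles of $\sigma$. Let $C_3$ count its 3-cycles whose column maxima pass the triangle test, and put $C_d=0$ for $d\ge4$. We have $S_1=C_1$, and we have shown that $\mathbf E|S_d-C_d|\to0$ for each $d$. The joint factorial moments are
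$$\mathbf E\big[(C_1)_{k_1}(C_2)_{k_2}(C_3)_{k_3}\big]=\frac{(n)_k}{n^k}\Big(\frac12\Big)^{k_2}\Big(\frac{q_n}3\Big)^{k_3},\qquad k=k_1+2k_2+3k_3.$$
This proves (i). Passing to subsequences along which $q_n$ converges, it also proves (ii).

For (iii), suppose that $G(4t)=o(G(t))$, and choose $t$ with $nG(t)=A$. Then $\mathbf P(t<m_1\le4t)\to1-e^{-A}$, and any three numbers in $(t,4t]$ pass the test. Letting $A\to\infty$ gives $q_n\to1$. Conversely, suppose that $G(4t)/G(t)$ is bounded away from 0 along a sequence $t\to\infty$, and take $n=\lceil1/G(t)\rceil$. The event $\{m_1,m_2\le t,\ m_3>4t\}$ has probability bounded away from 0, and on it the test fails.

For (iv), the rescaled maxima converge in law to $\xi_j^{-1/\alpha}$, where the $\xi_j$ are independent standard exponential variables. The test fails in three disjoint ways. One of them is
$$\xi_3\le\big(\xi_1^{-1/(2\alpha)}+\xi_2^{-1/(2\alpha)}\big)^{-2\alpha}.$$
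Write $(\xi_1,\xi_2)=\rho(w,1-w)$, with $w$ uniform and $\rho$ of density $\rho e^{-\rho}$. Integrating over $\xi_3$ and $\rho$ gives the formula. For $\alpha=1$, the substitution $w=\sin^2(\theta/2)$ yields
$$q(1)=48\int_0^{\pi/2}\frac{\sin\theta\,(1+\sin\theta)^2}{(2+\sin\theta)^4}\,d\theta-2=\frac{8\pi}{27\sqrt3}.\qquad\square$$

3.3. *The converse.*

PROOF OF THEOREM 1. Sufficiency is part of Theorem 2(i). Assume that $\mu_n\to1/2$, and let $f$ be the number of positive facets (edges) of $n$ random points $(X_i,Y_i)$. By Proposition 9 of [5], $\mathbf E(f)=2\mu_n$ and $\mathbf P(f=0)=1/n$. Hence $\mathbf P(f\ge2)\to0$, and so:

(∗) With probability tending to 1, every linear function with positive coefficients is maximized over the sample at one of the two leaders.

The non-maximal coordinates of the two leaders are asymptotically independent and $F$-distributed.

Suppose that the support of $F$ has a finite right endpoint $\omega$; then $\omega>0$. We have $\max_i(X_i+Y_i)\to2\omega$, while with limiting probability at least $1/4$ both leaders have coordinate sum below $\omega$. This contradicts (∗), so $G>0$ everywhere.

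Suppose that [SE2\*] fails. Then $\mathbf P(x<X\le x+x/t)\ge cG(t)$ for some $c>0$, along a sequence $t\to\infty$ with $x\ge t$. Take $n=\lceil1/G(t)\rceil$. With probability bounded away from 0, all of the following hold:

- Exactly two of the $X_i$ exceed $t$, both lie in $(x,x+x/t]$, and no $Y_i$ exceeds $t$.
- The $X$-leader has $Y<0$, and the point with the second largest $X$ has $Y>2$.
- The $Y$-leader is a third point, and has $X<0$.

The function $X/x+Y/t$ is then below $1+1/t$ at both leaders, and above $1+2/t$ at the point with the second largest $X$. This contradicts (∗), so [SE2\*] holds.

Taking $x=t$ in [SE2\*] gives $G(t+y)\sim G(t)$ for every fixed $y$. Again let $n=\lceil1/G(t)\rceil$. By (∗), $\max_i(X_i+Y_i)$ differs from $\max_i\max\{X_i,Y_i\}$ by $O_{\mathbf P}(1)$. Therefore $\mathbf P(X+Y\le t)^n\to e^{-2}$, that is, $\mathbf P(X+Y>t)\sim2G(t)$. Finally,
$$\mathbf P(X_++Y_+>t)-\mathbf P(X+Y>t)=2\mathbf P(Y<0,\ t<X\le t-Y)=o(G(t)),$$
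which gives [SE1]. $\square$

## 4. Large supports.

4.1. *Stable orderings of the rows.* The first step involves no probability.

LEMMA 8. *Let $C_0=116^2$. For every real $d\times d$ matrix, at most $C_0^d$ permutations of its rows make it stable.*

PROOF. Call a matrix *positive* if its symmetric part is positive definite. If $M$ is stable, then $\lambda\mathbf{11}^\top-M$ is positive for all large $\lambda$, and $\mathbf{11}^\top$ is unchanged by row permutations. So it suffices to bound $N(d)$, the largest number of row permutations that make a $d\times d$ matrix $A$ positive. Put $N(0)=1$.

We may assume that $A$ is invertible. Write $A=QP$, with $Q$ orthogonal and $P$ symmetric positive definite. Suppose that the permutation $\pi$ makes $A$ positive, and let $O_{ik}=Q_{\pi(i)k}$, so that $OP$ is positive. If $Oz=\lambda z$ with $z\ne0$, then $z^*OPz=\lambda z^*Pz$, and so $\operatorname{Re}\lambda>0$. As $O$ is normal, $\Sigma=(O+O^\top)/2$ has its eigenvalues in $(0,1]$. Thus $O$ is positive, and $\Sigma^2\le\Sigma$ gives
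$$\sum_k(O_{ik}+O_{ki})^2\le4O_{ii}.\tag{10}$$

Give the pair $\{i,k\}$ the weight $O_{ik}^2+O_{ki}^2$, and let $T$ be the smaller side of a cut of maximum weight. Each index has total weight $2(1-O_{ii}^2)$, and at least half of it crosses the cut. For $i\notin T$, (10) therefore gives
$$-2\sum_{k\in T}O_{ik}O_{ki}\ge1-O_{ii}^2-4O_{ii}\ge1-5O_{ii}.$$
In other words, row $\pi(i)$ of $Q$ has inner product at least 1 with
$$y_i=5e_i-2\sum_{k\in T}Q_{\pi(k)i}\,e_k.$$
The vector $y_i$ is determined by $i$, $T$ and $\pi|_T$, and $|y_i|^2\le29$. The rows of $Q$ are orthonormal, so there are at most 29 possibilities for $\pi(i)$.

There are at most $4^d$ choices of $T$ and $\pi(T)$. Given these, there are at most $N(|T|)$ choices of $\pi|_T$, because the principal submatrix $O_T$ is positive. Hence $N(d)\le116^d\max_{k\le d/2}N(k)$, and the lemma follows by induction. $\square$

Since $\mathcal P$ and $U$ do not depend on the order of the rows,
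$$\mathbf P(\mathcal P,\ M\text{ stable},\ U<u)\le\frac{C_0^d}{d!}\,\mathbf P(\mathcal P,\ U<u).\tag{11}$$

COROLLARY 9. *There is an absolute constant $C$ such that $\mathbf E\big(\sum_{d\ge Cn^{1/3}}S_d\big)\to0$ for every continuous $F$.*

PROOF. By McMullen's upper bound theorem [8], $n$ points in $\mathbb R^d$ span at most $2\binom n{\lfloor d/2\rfloor}$ facets. By (3) and (11),
$$\mathbf E(S_d)\le2\,\frac{C_0^d}{d!}\binom n{\lfloor d/2\rfloor}\le2\big(C'n^{1/2}d^{-3/2}\big)^d.\qquad\square$$

4.2. *A bound that is uniform in $n$.* For the rest of Section 4, $F$ satisfies [SE1]. Let $\mathcal E_u$ be the event that some cap of measure less than $u$ contains $Z_1,\dots,Z_d$. Hyperplanes have measure zero, so the cap may be taken to have rational parameters. The event $\mathcal E_u$ is increasing in the entries of $M$, and it contains $\mathcal P\cap\{U<u\}$. Put
$$\Lambda(d):=\sum_{i\geq1:\ 2^i\le2d}2^{-i}\log K_{2^i}.$$
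By Lemma 5, $\Lambda(d)=o(\log d)$. Since $K_b$ is nondecreasing, [T2] says that $\Lambda$ is bounded.

PROPOSITION 10. *There is an absolute constant $C$ with the following property. If $b\ge4$ is a power of 2 and $d\ge d_0(b,F)$, then, for all $u\in(0,1)$,*
$$\mathbf P(\mathcal E_u)\le d!\;b^{-d/2}\,e^{Cd(1+\Lambda(d))}\,u^d.$$

PROPOSITION 11. *Fix $\gamma\in(0,1)$, and put $D=\sqrt d/\log d$. There is $c>0$ such that, for all large $d$ and all $u\in(0,1)$,*
$$\mathbf P\big(\mathcal E_u,\ M\text{ stable},\ \#\{j:M_{jj}\ge-D\}\ge\gamma d\big)\le e^{-cd^2}u^d.$$

We first deduce the theorem from these two propositions.

PROOF OF THEOREM 3. We claim that, for all large $d$ and all $u$,
$$\mathbf P(\mathcal P,\ M\text{ stable},\ U<u)\le2^{-d}u^d.\tag{12}$$
Under [T2], this follows from (11) and Proposition 10, with $b$ a large enough constant.

Under [T1], choose $\gamma$ with $(1-\gamma)a/2>1$. Proposition 10 gives $\mathbf P(\mathcal E_u)\le d^{(1+o(1))d}u^d$, and Markov's inequality gives $F(-D)\le d^{-a/2+o(1)}$. By Harris's inequality [4], an increasing event and a decreasing event are negatively correlated under a product measure. So, for each set $J$ of at least $(1-\gamma)d$ indices,
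$$\mathbf P(\mathcal E_u,\ M_{jj}<-D\text{ for all }j\in J)\le F(-D)^{(1-\gamma)d}\,\mathbf P(\mathcal E_u)\le d^{-c'd}u^d,$$
with $c'>0$. Summing over the at most $2^d$ sets $J$ and adding Proposition 11 gives (12).

By (3), (12) and Lemma 6, $\sup_n\mathbf E(S_d)\le2^{-d}$ for all large $d$. Part (i) follows from Theorem 2(i) by dominated convergence. Parts (ii) and (iii) then follow from Theorem 2(ii). $\square$

4.3. *Enlarging a cap.* To prove Proposition 10, we enclose each cap in sets that depend on fewer parameters, at a controlled cost in measure.

Let $H=\{p\cdot z\ge v\}$. Cut $\{r+1,\dots,d\}$ into consecutive blocks of length $b$, the last possibly shorter. Let $\overline p_j$ and $\underline p_j$ be the largest and smallest weights in the block of $j$. Define
$$H^{r,b}:=\Big\{z:\sum_{j\le r}p_jz_j+\sum_{j>r}\big(\overline p_j(z_j)_+-\underline p_j(z_j)_-\big)\ge v\Big\}\supset H.$$

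LEMMA 12. *Let $1=p_1\ge\dots\ge p_d>0$. Then:*

(i) *$\nu(H^{1,b})\le K_b\,\nu(H)$; and*

(ii) *$\nu(H^{r,b})\le8\,\nu(H)$ if $r\ge d/b$ and $d\ge d_1(b,F)$.*

PROOF. Put $\Sigma=\sum_{j\le r}p_jX_j$. Let $\Sigma'$ be $\sum_{j>r}p_jX_j$ with its first $b$ negative terms omitted (all of them, if there are fewer). Let $V'$ and $W'$ be copies of $V_{[b]}$ and $W_{[b]}$, independent of everything else. We claim that
$$\nu(H^{r,b})\le\mathbf P(\Sigma+\Sigma'+p_rV'\ge v),\qquad\nu(H)\ge\mathbf P(\Sigma+\Sigma'-p_rW'\ge v).\tag{13}$$

Condition on the signs of $X_{r+1},\dots,X_d$. Let $i_1<i_2<\cdots$ be the positive positions and $j_1<j_2<\cdots$ the negative ones. The corresponding magnitudes are independent copies of $V$ and $W$. We have $\overline p_{i_k}\le p_r$ for $k\le b$, and $\overline p_{i_k}\le p_{i_{k-b}}$ for $k>b$. Also, $\underline p_{j_k}\ge p_{j_{k+b}}$ whenever $j_{k+b}$ exists. Reindexing the magnitudes by $b$ places proves the first inequality in (13). The second holds because the omitted terms have weights at most $p_r$.

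For (i), take $r=1$ in (13), condition on $\Sigma'$, and use the definition of $K_b$.

For (ii), let $\Theta=\{\Sigma+\Sigma'+p_rV'\ge v\}$. Choose $\ell$ so large that the following event has probability at least $1/2$: among $\ell$ independent copies of $X$, at least $b$ are positive, and the positive ones after the first $b$ add up to at least $W'$.

Take $\lfloor r/\ell\rfloor$ disjoint $\ell$-subsets $J$ of $\{1,\dots,r\}$. Let $\mathcal N_J$ be the event that $X_j<0$ for all $j\in J$; it has probability $2^{-\ell}$. Let $\mathcal B$ be the event that the fraction of the $\mathcal N_J$ that occur is below $2^{-\ell-1}$. By Hoeffding's inequality, $\mathbf P(\mathcal B)\le e^{-cd}$ for large $d$, where $c=c(b,F)>0$.

The event $\mathcal B$ depends only on signs. By (5), (4) and (13),
$$\mathbf P(\Theta\mid\mathcal B)\le\mathbf P(V_{[d+b+1]}\ge v)\le2K_{d+b}\,\nu(H)\le2K_{d+b}\,\mathbf P(\Theta).$$
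Since $K_{d+b}=e^{o(d)}$, we get $\mathbf P(\mathcal B\mid\Theta)\le1/2$ for large $d$, uniformly in $p$ and $v$. Hence some $J$ has $\mathbf P(\mathcal N_J\mid\Theta)\ge2^{-\ell-2}$, that is,
$$\mathbf P(\Theta\mid\mathcal N_J)\ge\mathbf P(\Theta)/4.$$

For $j\in J$, realize $X_j$ as $V_j$ or $-W_j$ according to an independent fair sign. Then
$$\sum_{j\in J}p_jX_j-p_rW'\ \ge\ -\sum_{j\in J}p_jW_j+p_r\Big(\sum_{j\in J}(X_j)_+-W'\Big).$$
On the event that defines $\ell$, the last parenthesis is at least the sum of the first $b$ positive $X_j$. Conditionally on that event, this sum is a copy of $V'$, independent of the $W_j$ and of the coordinates outside $J$. By (13),
$$\nu(H)\ge\tfrac12\mathbf P(\Theta\mid\mathcal N_J)\ge\tfrac18\mathbf P(\Theta)\ge\tfrac18\nu(H^{r,b}).\qquad\square$$

We use Sauer's lemma [11]: if a family of subsets of a $k$-set shatters no set of size greater than $\delta$, it has at most $\sum_{i\le\delta}\binom ki$ members. For $1\le\delta\le k$ this is at most $(ek/\delta)^\delta$. Half-spaces in $\mathbb R^m$ shatter no set of size greater than $m+1$. The next proof applies the double-sample argument of Vapnik and Chervonenkis [12] at a sequence of scales.

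PROOF OF PROPOSITION 10. Put $r=1+b\lceil d/b^2\rceil$. Partition $\{1,\dots,d\}$ into the singletons $1,\dots,r$, followed by consecutive blocks of length $b$, the last possibly shorter. Call a cap *ordered* if the weights in each part are at least those in the next part. Let $\mathcal E_u'$ be defined like $\mathcal E_u$, but with ordered rational caps.

For large $d$, the full blocks cover at least $d/2$ indices. Since $b!\ge(b/e)^b$, there are at most $d!(e/b)^{d/2}$ ordered partitions of this shape. By the exchangeability of the columns,
$$\mathbf P(\mathcal E_u)\le d!\,(e/b)^{d/2}\,\mathbf P(\mathcal E_u').\tag{14}$$

Put $b_s=2^sb$, and define $h$ by $b_h\le d<b_{h+1}$. To an ordered cap $H$ of measure less than $u$, attach the sets
$$H_0=H^{r,b},\qquad H_s=H^{1,b_s}\ \ (1\le s\le h),\qquad H_{h+1}=\Omega_u.$$
All of them contain $H$. Since $r\equiv1\pmod b$, sorting the weights within the parts of our partition changes neither these sets nor $\nu(H)$. Lemma 12 and (6) therefore give $\nu(H_s)\le\kappa_su$, where $\kappa_0=8$ and $\kappa_s=2K_{b_s}$ for $s\ge1$.

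For $s\le h$, the set $H_s$ is a half-space in the variables $z_j$ that are kept individually and the block sums of $(z_j)_+$ and $(z_j)_-$. So the family of all $H_s$ shatters no set of size greater than $\delta_s:=7d/b_s$.

Take $N=\lceil d/u\rceil$ points $Z_1,\dots,Z_N$, and put $k_s=2^{s+3}\kappa_sd$. Call a $d$-subset *good* if it lies in an ordered rational cap of measure less than $u$ for which each $H_s$ contains at most $k_s$ of the $N$ points.

Given $Z_1,\dots,Z_d$ in $\mathcal E_u'$, fix the first suitable cap in some enumeration. The expected number of further points in $H_s$ is at most $\kappa_sd$. By Markov's inequality, this number exceeds $2^{s+2}\kappa_sd$ with probability at most $2^{-s-2}$. Thus $\{1,\dots,d\}$ is good with conditional probability at least $1/2$. By exchangeability,
$$\mathbf P(\mathcal E_u')\le2\binom Nd^{-1}\mathbf E(\#\text{good sets})\le2u^d\,\mathbf E(\#\text{good sets}).\tag{15}$$

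We count the good sets deterministically. Let $A_s$ be the set of sample points in $H_s\cap\dots\cap H_{h+1}$. The set $A_{h+1}$ does not depend on the cap. Given $A_{s+1}$, which has at most $k_{s+1}$ points, Sauer's lemma leaves at most
$$(ek_{s+1}/\delta_s)^{\delta_s}\le\big(b_{s+1}^2K_{b_{s+1}}\big)^{14d/b_{s+1}}$$
possibilities for $A_s$. The product of these bounds over $0\le s\le h$ is at most $e^{14d(3+\Lambda(d))}$. Finally, a good set lies in $A_0$, which has at most $64d$ points and hence at most $(64e)^d$ subsets of size $d$. Together with (14) and (15), this proves the proposition. $\square$

4.4. *The diagonal of a stable matrix.*

PROOF OF PROPOSITION 11. Call a pair $\{i,k\}$ of distinct indices *negative* if $M_{ik}<0$ and $M_{ki}<0$. These events are independent, with probability $1/4$. Call the sign pattern of $M$ *typical* if, within every set of at least $\gamma d/10$ indices, at least $1/8$ of the pairs are negative. By Hoeffding's inequality and a union bound, the pattern is atypical with probability at most $e^{-c_1d^2}$, for large $d$.

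On $\mathcal E_u$, all the rows lie in $\Omega_u$. This last event depends only on the positive parts of the entries. By (6), its probability given the signs is at most $(2K_du)^d=e^{o(d^2)}u^d$. So condition on a typical sign pattern, on the positive entries, and on a diagonal with at least $\gamma d$ entries that are $\ge-D$. It suffices to show that $M$ is then stable with conditional probability at most $e^{-c_2d^2}$.

By typicality, there are an index $o$ and a set $J$ of at least $\gamma d/10$ other indices, all with diagonal entries $\ge-D$, such that $\{o,i\}$ is negative for every $i\in J$. If $M$ is stable, then the matrix
$$B_{ik}=-(e_i-e_o)^\top(M+M^\top)(e_k-e_o),\qquad i,k\in J,$$
is positive definite. Its diagonal entries are $2(M_{io}+M_{oi}-M_{ii}-M_{oo})\le4D$, so $\operatorname{tr}B\le4Dd$.

Choose one entry of $M$ from each negative pair in $J$. There are $N\ge c_3d^2$ of these entries. Let $w$ be the quantile function of $W$, which is strictly increasing because $W$ has no atoms. Write each chosen entry as $-w(\zeta+\beta/2)$, where $\zeta$ is uniform on $(0,1/2)$ and $\beta$ is a fair bit, and condition on everything except the $N$ bits. Changing a bit from 0 to 1 raises the corresponding entries $B_{ik}=B_{ki}$ by at least
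$$\theta:=\min\{w(1/2)-w(1/4),\ w(3/4)-w(1/2)\}>0,$$
and changes no other entry of $B$.

Suppose that the bit strings making $M$ stable shatter a set of at least $N/4$ pairs. Choose a symmetric matrix $\Xi$ with entries $\pm1$ at these pairs and 0 elsewhere, whose operator norm is at most $C\sqrt d$. Random signs have this property with positive probability ([13], Section 4.4). By shattering, there are two stable strings whose matrices $B,B'$ differ at each of these pairs in the direction of the sign of $\Xi$. Then
$$\theta N/2\le\operatorname{tr}\Xi(B-B')\le C\sqrt d\,(\operatorname{tr}B+\operatorname{tr}B')\le8CDd^{3/2}=o(d^2),$$
which is impossible for large $d$.

By Sauer's lemma, the number of stable strings is therefore at most $\sum_{i<N/4}\binom Ni\le2^Ne^{-N/8}$. $\square$

**5. Discussion.** We end with the limits of these results.

(a) *The additional tail condition.* We expect Theorem 3 to hold throughout $\mathcal{SE}^*$, but we have not proved this. The remaining distributions are those that violate both [T1] and [T2]; in particular, they have no left-tail moment of order greater than 2. For them, Theorems 1 and 2 and Corollary 9 still apply, but (11) and Proposition 10 give only $\sup_n\mathbf E(S_d)\le d^{o(d)}$. The loss is the factor $e^{Cd\Lambda(d)}$, which is accumulated over the scales in the proof of Proposition 10.

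(b) *The class $\mathcal{SE}^*$.* This class lies strictly between $\mathcal{SE}$ and the subexponential class. Let $G$ drop linearly to half its value on each interval $[x_k,x_k+y_k]$, and be constant between these intervals. In both examples below, $G(t+1)\sim G(t)$ and $G(t)=O(G(2t))$, which implies [SE1] (see [1]).

- For $x_k=4^k$ and $y_k=2^k$, the supremum in [SE2\*] is $O(1/t)$, while $G(t)$ is of order $t^{-1/2}$. The uniformity condition of [5] fails at $x_k$, with $c=1+2^{-k}$.
- For $x_k=4^{k^2}$ and $y_k=k$, [SE2\*] fails at $t=2x_{k-1}$ and $x=x_k$. By Theorem 1, subexponentiality alone does not imply $\mu_n\to1/2$.

(c) *Random polygons.* For symmetric $F$, the convex hull of $n$ points with independent $F$-distributed coordinates has $8\mu_n$ vertices in expectation ([5], Proposition 9). By Theorem 1, this expectation tends to 4 if and only if $F\in\mathcal{SE}^*$.
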